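# A determinant proof of the geometric lower bound theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito, Nevo and Samper proved Kalai's conjecture that the $g$-numbers of simplicial polytopes converging to a $C^1$ convex body tend to infinity. They also found the sharp order of growth for $C^2$ bodies. We give one short proof of both results. Beyond the classical facts behind the $g$-theorem, the main step is to expand one $d\times d$ determinant in two ways.

## 1. Introduction

Throughout, $d$ and $k$ are integers with $1\le k\le d/2$. A simplicial $d$-polytope $P$ has an $h$-vector $(h_0,\dots,h_d)$, and $g_k(P)=h_k-h_{k-1}$. We write $\delta^H$ for the Hausdorff distance.

**Theorem 1** (Adiprasito–Nevo–Samper [3, Theorems 4.5 and 5.4]). *Let $K\subset\mathbb R^d$ be a convex body.*

*(a) If $\partial K$ is $C^1$, then for every $g$ there is $\delta>0$ such that every simplicial polytope $P$ with $\delta^H(P,K)\le\delta$ has $g_k(P)>g$.*

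*(b) If $\partial K$ is $C^2$, then there is $c>0$ such that every simplicial polytope $P$ sufficiently close to $K$ satisfies*
$$g_k(P)\ge c\,\delta^H(P,K)^{-(d-1)/2}.$$

Part (a) is the first half of a conjecture of Kalai [7].

### Previous proofs

The proof in [3] has two stages.

The first stage finds many separated, homologically nontrivial spheres in $\partial P$. For (a) it uses Zalgaller's theorem on shadow boundaries, a sequence of projective transformations and several limit arguments. For (b) it uses a separate construction on the ball, transferred to $K$ through an osculating ellipsoid.

The second stage turns homology into a lower bound for $g_k$. This is done with Adiprasito's quantitative lower bound theorem [1]. An alternative in the appendix of [3] uses a Čech spectral sequence, a barycentric subdivision and an analysis of Gysin maps.

Adiprasito, Burens and Nevo [2] gave another proof of the second stage, which extends Theorem 1 to the toric $g$-vector of non-simplicial polytopes. They use a theorem of Novik and Swartz [11] (or a double complex), two barycentric subdivisions and the decomposition theorem. They keep the first stage of [3]. Hakavuori [5] recently proved the second half of Kalai's conjecture, using both stages of [3] as input. I know of no other proofs of Theorem 1.

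### What is new

We replace both stages by an explicit construction, Lemma 4. It needs no homology of subcomplexes, no homological algebra, no subdivisions and no shadow boundaries. The only topology used is the Brouwer degree. The construction gives the following bound, which does not mention a convex body.

**Theorem 2.** *Let $P$ be a simplicial $d$-polytope and let $0<\eta\le 1/(d+3)$. Suppose that a continuous map $\nu:\partial P\to S^{d-1}$ of nonzero degree sends every facet to a set of Euclidean diameter at most $\eta$. Then*
$$g_k(P)\ \ge\ \big((2d+6)\,\eta\big)^{-(d-1)}.$$

Both parts of Theorem 1 follow by taking $\nu$ to be the Gauss map of $K$, composed with radial projection. We do not treat the non-simplicial extension in [2].

Several ideas are borrowed. Bounding $g_k$ by exhibiting stresses with disjoint supports is the strategy of [3], and it builds on [6]. The Lefschetz theorem is applied to vertex links in [10], [1] and [2]. Our minors are modelled on the known correspondence between simplicial cohomology and classes in the face ring [11, 14]. Identity (3) below is the device used in the volume proof of Sperner's lemma [9].

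## 2. Classical background

Let $P\subset\mathbb R^d$ be a simplicial $d$-polytope with $0$ in its interior and with vertex set $V$. The *star* $\operatorname{st}(v)\subset\partial P$ is the union of the facets containing $v$. We identify a face with its vertex set, and put $x_\sigma=\prod_{v\in\sigma}x_v$ for $\sigma\subset V$.

Let $A=A(P)=\bigoplus_j A_j$ be the quotient of $\mathbb R[x_v:v\in V]$ by the relations
$$x_\sigma=0\quad(\sigma\text{ not a face of }\partial P),\qquad \theta_j:=\sum_{v\in V}v_jx_v=0\quad(1\le j\le d).$$
Here $v_j$ is the $j$th coordinate of $v$. Put $\ell=\sum_v x_v$. Order the vertices of each facet $\sigma$ so that their determinant $\det\sigma$ is positive.

We use two classical facts.

* **(F1)** We have $\dim A_j=h_j=h_{d-j}$. The element $\omega=(\det\sigma)\,x_\sigma\in A_d$ is nonzero and does not depend on the facet $\sigma$. See [13, 4, 8]. (The independence comes from multiplying the relation $\sum_v\det(\tau,v)x_v=0$ by $x_\tau$, for each ridge $\tau$.)
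* **(F2)** We have $A_j=\ell A_{j-1}$ for $j>d/2$. This is immediate from the hard Lefschetz theorem of Stanley and McMullen, which says that $\ell^{\,d-2i}:A_i\to A_{d-i}$ is bijective for $i\le d/2$. See [12, 10], and also [8, 15].

Consequently the space
$$S=\{s\in A_{d-k}:\ \ell s=0\}$$
has dimension
$$\dim S=h_{d-k}-h_{d-k+1}=g_k(P).\tag{1}$$

We also need (F2) for vertex figures. This is standard, but we include the verification.

**Lemma 3.** *For every $v\in V$ and $j\ge d/2$, we have $x_vA_j=\ell\,x_vA_{j-1}$.*

*Proof.* Choose a linear functional $q$ with $q(v)=1$ and $q<1$ at all other vertices. For each neighbour $w$ of $v$, put $\mu_w=1-q(w)>0$. The ray from $v$ through $w$ meets $\ker q$ at
$$w'=(w-q(w)v)/\mu_w.$$
The points $w'$ are the vertices of a vertex figure $P'\subset\ker q$. This is a simplicial $(d-1)$-polytope with $0$ in its relative interior, and its boundary complex is the link of $v$.

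Let $\bar A=A/\operatorname{Ann}(x_v)$. In $\bar A$, the variables of vertices outside $\operatorname{st}(v)$ vanish, and so do the monomials of nonfaces of the link. With sums taken over the neighbours of $v$, the linear relations of $A$ give
$$\sum_w\lambda(w')\,\mu_wx_w=0\quad\text{for each functional }\lambda\text{ with }\lambda(v)=0,\qquad x_v=-\sum_w q(w)x_w .$$
Hence $x_{w'}\mapsto\mu_wx_w$ defines a graded surjection $A(P')\to\bar A$. It sends $\sum_w x_{w'}$ to $\sum_w(1-q(w))x_w=\ell$. Since $j>(d-1)/2$, fact (F2) for $P'$ gives $\bar A_j=\ell\bar A_{j-1}$. Multiply by $x_v$. ∎

## 3. The determinant

Define the *support* of $s\in A$ by
$$\operatorname{supp}s=\{v\in V:\ x_vs\ne0\}.$$
Elements with nonempty, pairwise disjoint supports are linearly independent, since multiplying a linear relation by a suitable $x_v$ isolates any one term.

The degree of a continuous map $f:\partial P\to\mathbb R^d\setminus\{0\}$ means the Brouwer degree of $f/|f|$.

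**Lemma 4.** *Let $f=(f_1,\dots,f_d):\partial P\to\mathbb R^d\setminus\{0\}$ be continuous and of nonzero degree. Suppose that on each vertex star, at least one coordinate $f_i$ has no zero. Let $Z$ be the set of vertices whose stars contain a zero of $f_d$. Then there is $s\in S$ whose support is nonempty and contains only vertices in $Z$ or adjacent to $Z$.*

*Proof.* For $v\in V$, let $\varphi(v)\in\{\pm1\}^d$ be the sign vector of $f(v)$, counting $0$ as positive. Consider the $d\times d$ matrix $M$ with entries
$$M_{ij}=\sum_{w\in V}\varphi_i(w)\,w_j\,x_w\ \in A_1 .$$

**Step 1: each variable annihilates a row of $M$.** Suppose $f_i$ has no zero on $\operatorname{st}(v)$. The star is connected, so $\varphi_i(w)=\varphi_i(v)$ for all its vertices $w$. For every other vertex $w$ we have $x_vx_w=0$. Therefore
$$x_vM_{ij}=\varphi_i(v)\,x_v\,\theta_j=0\qquad\text{for all }j.$$

**Step 2: $\det M\neq0$.** Write $\det\varphi(\sigma)$ for the determinant of the vectors $\varphi(v)$, $v\in\sigma$, in the chosen order. Nonface monomials vanish, so the Cauchy–Binet formula and (F1) give
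$$\det M=\sum_{\sigma\text{ facet}}\det\varphi(\sigma)\,(\det\sigma)\,x_\sigma=\Big(\sum_{\sigma\text{ facet}}\det\varphi(\sigma)\Big)\,\omega .\tag{2}$$

Extend $\varphi$ affinely over each facet. On each star some $f_i$ has constant nonzero sign, and $\varphi_i$ is identically equal to that sign there. So $\varphi$ maps $\partial P$ into the boundary of the cube $[-1,1]^d$. For the same reason, the straight-line homotopy from $f$ to $\varphi$ avoids $0$, and so $\deg\varphi=\deg f$.

A generic point $y$ of the cube lies in the simplex $\operatorname{conv}(0,\varphi(\sigma))$ exactly when the image of the facet $\sigma$ meets the ray through $y$. The number of such facets, counted with the signs of $\det\varphi(\sigma)$, is $\deg\varphi$. Integrating over $y$ gives
$$\frac1{d!}\sum_{\sigma\text{ facet}}\det\varphi(\sigma)=2^d\deg f\ne0.\tag{3}$$
By (2), $\det M\ne0$.

**Step 3: two minors.** Take the Laplace expansion of $\det M$ along the first $k$ rows. Some term is nonzero. So there are a minor $a\in A_k$ on the first $k$ rows and a minor $b\in A_{d-k}$ on the last $d-k$ rows with
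$$ab\ne0.$$
Put $W=\operatorname{supp}b$. By Step 1, each variable annihilates $a$ or $b$, so $x_va=0$ for all $v\in W$. Step 1 with $i=d$ also shows that $W\subset Z$.

**Step 4: correcting $b$.** Since $d-k\ge d/2$, Lemma 3 gives, for each $v\in W$, an element $c_v\in A_{d-k-1}$ with $x_vb=\ell x_vc_v$. Set
$$s=b-\sum_{v\in W}x_vc_v .$$
Then
$$\ell s=\sum_{v\in V}x_vb-\sum_{v\in W}x_vb=0,\qquad as=ab\neq0 .$$
The first equation says that $s\in S$. The second shows that $\operatorname{supp}s\ne\emptyset$, because $a$ has positive degree. Finally, if a vertex $u$ is neither in $W$ nor adjacent to $W$, then $x_u$ annihilates every term of $s$. ∎

For intuition, $a$ is supported near $\{f_1=\dots=f_k=0\}$ and $b$ near $\{f_{k+1}=\dots=f_d=0\}$. When $f$ is the inclusion of $\partial P$, these sets are two linked spheres. The determinant detects the linking, so the spheres never have to be constructed.

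## 4. Proof of Theorem 2

Translate $P$ so that $0$ is in its interior. We claim that for every $p\in S^{d-1}$ there is $s_p\in S$ with
$$\emptyset\ne\operatorname{supp}s_p\subset\{v\in V:\ |\nu(v)-p|\le(d+3)\eta\}.\tag{4}$$

Rotate the target sphere so that $p=(0,\dots,0,1)$. Put $\rho=(d+1)\eta$ and define $F:S^{d-1}\to\mathbb R^d$ by
$$F(u)=\big(u_1,\dots,u_{d-1},\ \rho-|u-p|\big).$$

*At every point $u$, some coordinate satisfies $|F_i(u)|>\eta$.* Suppose not. The last coordinate gives $d\eta\le|u-p|\le(d+2)\eta\le1$, and in particular $u_d\ge0$. The other coordinates then give
$$|u-p|^2=2(1-u_d)\le2(1-u_d^2)\le2(d-1)\eta^2<d^2\eta^2,$$
a contradiction.

*The map $F$ has degree $1$.* Its coordinates have the same signs as those of $u-(1-\rho^2/2)p$, so the straight-line homotopy between these two maps avoids $0$. The latter map has degree $1$ because $(1-\rho^2/2)p$ lies in the open unit ball.

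Now let $f=F\circ\nu$, which has nonzero degree. Each $F_i$ is $1$-Lipschitz, and $|\nu(x)-\nu(v)|\le\eta$ for $x\in\operatorname{st}(v)$. So a coordinate with $|f_i(v)|>\eta$ has no zero on $\operatorname{st}(v)$, and Lemma 4 applies. At a zero of $f_d$ we have $|\nu-p|=\rho$. Hence $|\nu-p|\le\rho+\eta$ on $Z$, and $|\nu-p|\le\rho+2\eta$ at vertices adjacent to $Z$. This proves (4).

Put $D=(2d+6)\eta$, and choose a maximal set $p_1,\dots,p_N\in S^{d-1}$ with pairwise distances greater than $D$. By (4), the elements $s_{p_i}$ have nonempty, pairwise disjoint supports. So $g_k(P)\ge N$ by (1).

By maximality, the closed balls of radius $D$ about the $p_i$ cover $S^{d-1}$. Their orthogonal projections to $\mathbb R^{d-1}$ therefore cover the unit ball of $\mathbb R^{d-1}$. Comparing volumes gives $ND^{d-1}\ge1$. ∎

## 5. Proof of Theorem 1

Let $B$ be the unit ball. Translate $K$ so that $r_0B\subset K\subset RB$ with $r_0>0$. Write $H_K(u)=\max_{y\in K}\langle y,u\rangle$ for the support function.

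Since $\partial K$ is $C^1$, each $y\in\partial K$ has a unique outer unit normal $n(y)$, and $n$ is continuous. For $t>0$ put
$$m(t)=\max\big\{|n(y)-u|:\ y\in\partial K,\ u\in S^{d-1},\ H_K(u)-\langle y,u\rangle\le t\big\}>0.$$
Then $m(t)\to0$ as $t\to0$. Otherwise, compactness would give a point $y\in\partial K$ with an outer unit normal different from $n(y)$.

Suppose $\delta^H(P,K)\le\delta$, where $0<\delta<r_0$, and put $\varepsilon=\delta/r_0$. On $S^{d-1}$ we have $|H_P-H_K|\le\delta\le\varepsilon H_K$, so
$$(1-\varepsilon)K\subset P\subset(1+\varepsilon)K .$$
Write each $x\in\partial P$ as $x=\lambda y$ with $y\in\partial K$ and $0<\lambda\le1+\varepsilon$, and define
$$\nu(x)=n(y).$$
This map is continuous. It has degree $1$ because $\langle\nu(x),x\rangle>0$.

If $x$ lies in a facet of $P$ with outer unit normal $u$, then
$$\langle y,u\rangle=\frac{H_P(u)}{\lambda}\ge\frac{1-\varepsilon}{1+\varepsilon}\,H_K(u)\ge H_K(u)-2\varepsilon R .$$
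Thus $|\nu(x)-u|\le m(2\varepsilon R)$. So $\nu$ sends each facet to a set of diameter at most
$$\eta=2\,m(2R\delta/r_0).$$
This number is independent of $P$ and tends to $0$ with $\delta$. Theorem 2 now proves (a).

For (b), recall that a compact body with $C^2$ boundary satisfies the uniform interior ball condition. That is, there is $r>0$ such that for every $y\in\partial K$, the ball of radius $r$ centred at $y-rn(y)$ lies in $K$. Hence, for every unit vector $u$,
$$H_K(u)\ge\langle y-rn(y),u\rangle+r=\langle y,u\rangle+\tfrac r2\,|n(y)-u|^2 .$$
So $m(t)\le\sqrt{2t/r}$, and $\eta\le4\sqrt{R\delta/(r_0r)}$.

Take $\delta=\delta^H(P,K)$, which is positive because $K$ is not a polytope. Once $\delta$ is small enough, Theorem 2 gives
$$g_k(P)\ \ge\ (8d+24)^{-(d-1)}\left(\frac{r_0\,r}{R\,\delta}\right)^{(d-1)/2}.$$
This proves (b). ∎

## 6. Remarks

Nothing in this section is used above.

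**1. Less smoothness.** The proof of (b) uses only the interior ball condition. So the same rate holds for every body of the form $L+rB$, with $L$ compact and convex and $r>0$. Such a body need not be $C^2$.

**2. The role of the Lefschetz theorem.** Fact (F2) is the only deep input, and the earlier proofs use it too. Some such input is to be expected, because Theorem 1(a) implies Stanley's inequality $g_k\ge0$ for all simplicial polytopes. Indeed, for $k\ge2$ the number $g_k$ is additive under connected sums. If some $Q$ had $g_k(Q)<0$, then gluing many very flat projective copies of $Q$ onto a polytope close to $K$ would contradict (a).

**3. The second half of Kalai's conjecture.** The element $s$ of Lemma 4 defines a polynomial $\Lambda$ by
$$\Lambda(t)\,\omega=s\Big(\sum_vt_vx_v\Big)^k.$$
Its monomials are supported on faces, and it is annihilated by $\theta_j(\partial/\partial t)$ and $\ell(\partial/\partial t)$. So it is an affine $k$-stress in the sense of Lee [8]. It is nonzero because $as\ne0$, and it involves only the variables $t_v$ with $v\in\operatorname{supp}s$.

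Let $k\le\lfloor d/2\rfloor-1$, and let $\partial^{k+1}$ be Macaulay's shadow function. Hakavuori [5, remark after the proof of the main theorem] shows that
$$g_k-\partial^{k+1}(g_{k+1})\ge N-\partial^{k+1}(N)$$
whenever there are $N$ nonzero affine $k$-stresses whose vertex supports have pairwise disjoint closed neighbourhoods.

Spacing the points $p_i$ of Section 4 more than $(2d+8)\eta$ apart supplies $N\ge((2d+8)\eta)^{-(d-1)}$ such stresses. So our construction can replace the results of [3] in that proof of the second half of the conjecture. Since $\partial^{k+1}(N)=o(N)$, it also gives, for $C^2$ bodies,
$$g_k(P)-\partial^{k+1}(g_{k+1}(P))=\Omega\big(\delta^H(P,K)^{-(d-1)/2}\big).$$
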